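# Two moments suffice for Poisson moderate deviations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Fang and Shao bounded the relative error of Poisson approximation for the right tail of a sum of locally dependent indicators. They needed a hypothesis on a conditional expectation, and asked whether it could be replaced by quantities involving only one- and two-point probabilities. We sharpen their theorem under their own hypotheses, and then answer their question. For dependency graphs the answer is yes, and we find the optimal exponent in the bound for every maximum degree. Under their weaker form of local dependence, no such bound extends beyond a logarithmic range. As applications we obtain the optimal range for 2-runs, and asymptotically exact upper tails for triangles in $G(n,d/n)$ up to the known phase transition.

## 1. Introduction

Let $(X_i)_{i\in J}$ be a finite family of indicators. Put $p_i=EX_i$, $p_{ij}=EX_iX_j$, $W=\sum_iX_i$ and $\lambda=EW>0$, and let $Y\sim\mathrm{Poi}(\lambda)$. For an integer $k\ge1$ write
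$$
r=\frac k\lambda,\qquad \xi=\frac{k-\lambda}{\sqrt\lambda},\qquad 
\kappa=\frac{1+\xi^2}{\lambda}=\frac1\lambda+(r-1)^2,\qquad
\mathcal E_k=\left|\frac{P(W\ge k)}{P(Y\ge k)}-1\right|.
$$
We assume $k\ge\lambda$ unless stated otherwise.

Each $i$ has a neighbourhood $B_i\subset J$ containing $i$. We use two conditions.

* **(L1)** Each $X_i$ is independent of $(X_l)_{l\notin B_i}$.
* **(L2)** Condition (L1) holds, and for $j\in B_i$ the product $X_iX_j$ is independent of $(X_l)_{l\notin B_i\cup B_j}$.

The neighbourhoods are *symmetric* if they are the closed neighbourhoods of a graph on $J$. This graph is a *dependency graph* if any two disjoint sets with no edge between them index independent families. A dependency graph satisfies (L2). Put
$$
T=\sum_i\sum_{j\in B_i\setminus\{i\}}X_iX_j,\qquad 
b_1=\sum_i\sum_{j\in B_i}p_ip_j,\qquad b_2=ET,\qquad b=b_1+b_2,
$$
$$
q_j=\sum_{i:\,j\in B_i}p_i,\qquad q=\max_jq_j .
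$$

### 1.1 Known results

Under (L1), the total variation distance between $W$ and $Y$ is at most $(1\wedge\lambda^{-1})b$ [1]. For relative errors, Chen, Fang and Shao [3, Theorem 2.1] assume (L1), $|B_i|\le m$, $|\{i:j\in B_i\}|\le m$, and
$$
E(T\mid W=w)\le\delta w^2\qquad(w\le\theta).\tag{1}
$$
With $\tilde p=\max_i p_i$, they prove
$$
\mathcal E_k\le Cm^2\Big\{\tilde p(1+\xi^2)+\delta\lambda\Big(1+\xi^2+\frac{\xi^3}{\sqrt\lambda}\Big)\Big\}+C(1\wedge\lambda^{-1})m^2e^{-c\theta/m},\tag{2}
$$
provided $k\le\theta/(Cm)$ and the first term is small enough. Their Remark 2.1 poses the challenge of replacing $\delta$ by a quantity involving only the $p_i$ and $p_{ij}$.

The closest later results known to me are these.

* Liu and Xia [8] avoid (1), give explicit constants and allow a translated Poisson law. Their Stein factors grow rapidly in the tail, factorially in $k$ when $\lambda=1$. For 2-runs with $\lambda=1$, their bound is informative only for $k=O(\log n/\log\log n)$.
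* Čekanavičius and Vellaisamy [2] treat point probabilities and tails for identically distributed 1-dependent sequences. Their Poisson results require $|k-\lambda|\le\lambda/10$.
* The moderate deviation theorems under local dependence in [7, 9] use Gaussian approximation, which does not apply when $\lambda$ is bounded.

### 1.2 New results

**Theorem 1.** Assume (L1) and (1). If $\varepsilon=(q+2\delta\lambda)(1+\xi^2)\le1/10$, then
$$
\mathcal E_k\le10\varepsilon+10r^{k+2}E[T;W>\theta].
$$
If also $|B_i|\le m$ for all $i$ and $\theta\ge12mk$, the last term is at most $10e^{-\theta/m}$.

In the setting of (2) we have $q\le m\tilde p$. Also $e^{-\theta/m}\le(1\wedge\lambda^{-1})e^{-\theta/(2m)}$ when $\theta\ge12mk$. Thus Theorem 1 implies (2). It removes the cubic term, removes $m$ from the $\delta$-term, and replaces $m^2\tilde p$ by $q$.

The main result dispenses with (1).

**Theorem 2.** Assume (L2).

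(a) Suppose $|B_i|\le m$ for all $i$. If $\varepsilon=b\kappa r^{2m-2}\le1/10$, then $\mathcal E_k\le10\varepsilon$.

(b) Suppose the neighbourhoods are symmetric and $|B_i|\le m$ for all $i$. Put $s=2\lceil m/2\rceil$. If $b\kappa r^{s-2}\le1/(64m^{30})$, then
$$
\left|\frac{P(W\ge k)}{P(Y\ge k)}-1\right|\le30\,\frac{b_1+b_2}{\lambda}\,(1+\xi^2)\Big(\frac k\lambda\Big)^{s-2}.
$$

(c) (Left tail, with no bound on $|B_i|$.) Suppose $\sum_{j\in B_i}p_j\le1/4$ for all $i$. If $1\le k\le\lambda$ and $b\kappa\le1/4$, then
$$
\left|\frac{P(W<k)}{P(Y<k)}-1\right|\le40\,\frac{b_1+b_2}{\lambda}\,(1+\xi^2).
$$

The numerical constants, including the threshold in (b), are not optimized. However, the exponent $s-2$ cannot be lowered, and (L2) cannot be replaced by (L1).

**Theorem 3.**

(a) Fix $m\ge3$ and $\gamma>0$, and let $s=2\lceil m/2\rceil$. There are families with $\lambda=1$ and dependency graphs satisfying $|B_i|\le m$ such that, as $k\to\infty$,
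$$
b\kappa r^{s-2}\to s(2m-1)\gamma,\qquad \mathcal E_k\to\gamma .
$$

(b) For every $n$ and $0<p<1/2$, there are $2n$ pairwise independent indicators of mean $p$ that satisfy (L1) with symmetric neighbourhoods of size 2 and have the following property. For $k=\lceil\lambda+\sqrt{5\lambda\log(1/p)}\rceil$,
$$
\lim_{p\to0}\liminf_{n\to\infty}\mathcal E_k=\infty .
$$

In (b), $b/\lambda=3p$. Under (L2), the same values of $B_i,p_i,p_{ij}$ would therefore give a small relative error for all $\xi=o(p^{-1/2})$ as $n\to\infty$. Under (L1) alone, every bound depending only on these data must diverge already at $\xi\approx\sqrt{5\log(1/p)}$.

The next result is for large neighbourhoods. Given a graph on $J$, a *cluster* is a connected component of the subgraph induced by $\{i:X_i=1\}$. Write $X_S=\prod_{i\in S}X_i$, and let $T_S$ be the number of ordered pairs of adjacent vertices in $S$.

**Theorem 4.** Suppose the $B_i$ come from a dependency graph. Let $\mathcal S$ be a family of subsets of $J$ of size at least 2. Let $\Omega$ be the event that some cluster of size at least 2 is not in $\mathcal S$. Put
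$$
\Gamma=\sum_{S\in\mathcal S}T_S\,r^{\min(|S|-2,\,k)}\,EX_S .
$$
If $\varepsilon=(q\lambda+\Gamma)\kappa\le1/10$, then $\mathcal E_k\le10\varepsilon+10r^{k+2}E[T;\Omega]$.

We also extend the size-bias result [3, Theorem 2.3], which is the case $|Z|\le1$ of the following.

**Theorem 5.** Let $W$ be any nonnegative integer-valued variable with mean $\lambda\in(0,\infty)$, coupled with a size-biased version $W^*$. Put $Z=W^*-W-1$, and suppose
$$
E(Z_+r^{Z-1}\mid W)\le\delta_1,\qquad E(Z_-\mid W)\le\delta_2W.
$$
If $\varepsilon=(\delta_1+\delta_2\lambda)(1+\xi^2)\le1/10$, then $\mathcal E_k\le10\varepsilon$.

Section 5 applies Theorem 4 to 2-runs and to triangles.

**Method and credit.** We dominate the increments of the Stein solution by a positive mixture of exponentials. This reduces the tail problem to an inequality for generating functions on a real interval. The integral formula for the increments and the idea of closing a recursive inequality appear in [3]. Differential inequalities for generating functions are a standard tool in Stein's method; see for example [4]. We also use Lovász's colouring argument [10] and the induction from the local lemma [5].

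## 2. A general inequality

In this section $W$ is any nonnegative integer-valued variable with mean $\lambda$ and finite variance. Define
$$
D(j)=E[W;W>j]-\lambda P(W\ge j),\qquad j\ge1 .
$$
Then $\sum_j|D(j)|<\infty$. Let $g$ have bounded increments $\Delta g(j)=g(j+1)-g(j)$. Writing $g(w)=g(1)+\sum_{1\le j<w}\Delta g(j)$ for $w\ge1$ gives
$$
E[Wg(W)]-\lambda Eg(W+1)=\sum_{j\ge1}D(j)\Delta g(j).\tag{3}
$$

We treat two cases together.

* *Right case:* $k\ge\lambda$, $\mathcal A=\{k,k+1,\dots\}$ and $\phi_t(w)=t^{\min(w,k)}$.
* *Left case:* $1\le k\le\lambda$, $\mathcal A=\{0,\dots,k-1\}$ and $\phi_t(w)=t^w$.

Let $I$ be the closed interval with endpoints $1$ and $r$. Put $\pi=P(Y\in\mathcal A)$ and $\omega(t)=e^{-\lambda(t-1)}$.

We use the bound $k!\le e\,k^{k+1/2}e^{-k}$. Also, $\lambda+(k-\lambda)^2\ge k-\frac14\ge\frac34k$, so
$$
r\le\tfrac43(1+\xi^2),\qquad\text{equivalently}\qquad k\le\tfrac43\lambda^2\kappa.\tag{4}
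$$

**Lemma 6.** There is a bounded $f$ with $\lambda f(w+1)-wf(w)=\mathbf 1\{w\ge k\}-P(Y\ge k)$ for $w\ge0$, such that for all $j\ge1$,
$$
\frac{|\Delta f(j)|}{\pi}\le\int_I|t-1|\,\phi_t(j-1)\,\omega(t)\,dt+\frac92\,\kappa\,\phi_r(j-1)\,\omega(r).
$$

*Proof.* For $w\ge1$ put
$$
F_+(w)=\int_1^\infty t^{w-1}\omega(t)\,dt,\qquad F_-(w)=\int_0^1t^{w-1}\omega(t)\,dt .
$$
Integration by parts gives $\lambda F_\pm(w+1)=wF_\pm(w)\pm1$, and hence
$$
F_+(k)=\frac{P(Y<k)}{kP(Y=k)},\qquad F_-(k)=\frac{P(Y\ge k)}{kP(Y=k)} .
$$
Set $f(w)=-P(Y\ge k)F_+(w)$ for $1\le w\le k$, and $f(w)=-P(Y<k)F_-(w)$ for $w\ge k$. The two definitions agree at $k$, and $f$ solves the equation.

*Suppose $j\notin\mathcal A$.* Then $|\Delta f(j)|/\pi=\int_U|t-1|t^{j-1}\omega(t)\,dt$, where $U=(1,\infty)$ in the right case and $U=(0,1)$ in the left case. Here $t^{j-1}=\phi_t(j-1)$, so the integral over $I$ is the first term of the claim.

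On $U\setminus I$ substitute $t=ru$ with $u\in U$. We have $u^{j-1}\le u^{k-1}$ and $\omega(ru)=\omega(r)e^{-k(u-1)}$. So this part is at most $r^{j-1}\omega(r)$ times
$$
r\int_U\big(|r-1|+r|u-1|\big)u^{k-1}e^{-k(u-1)}\,du .
$$
Now
$$
\int_0^\infty u^{k-1}e^{-k(u-1)}du=\frac{e^kk!}{k^{k+1}}\le\frac e{\sqrt k},\qquad 
\int_U|u-1|u^{k-1}e^{-k(u-1)}du=\frac1k .
$$
By (4), the factor is therefore at most
$$
\frac{e\sqrt r\,|\xi|+r}{\lambda}\le\Big(\frac{2e}{\sqrt3}+\frac43\Big)\kappa\le\frac92\kappa .
$$

*Suppose $j\in\mathcal A$.* In the right and left cases respectively,
$$
0\le -j\,\Delta F_-(j)=1-(j-\lambda)F_-(j+1)\le1,\qquad 
0\le\lambda\,\Delta F_+(j)=1-(\lambda-j)F_+(j)\le1 .
$$
Hence $|\Delta f(j)|\le1/\max(k,\lambda)\le(k\lambda)^{-1/2}$.

To bound $\pi$ from below, let $g(w)=(w-k)\mathbf 1_{\mathcal A}(w)$. Then $\Delta g=\mathbf 1_{\mathcal A}$, and
$$
Eg(Y)^2\le E[(Y-\lambda)g(Y)]=\lambda E\Delta g(Y)=\lambda\pi .
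$$
By Cauchy–Schwarz,
$$
kP(Y=k)=E[\,|Y-\lambda|;Y\in\mathcal A]\le\pi\sqrt\lambda\,(1+|\xi|).
$$
Also $kP(Y=k)r^k\omega(r)=k^{k+1}e^{-k}/k!\ge\sqrt k/e$. Together these give
$$
\frac{|\Delta f(j)|}\pi\le\frac{e(1+|\xi|)}{\lambda}\,r^{k-1}\omega(r).
$$
This suffices, because $r^{k-1}\le\phi_r(j-1)$ and $e(1+|\xi|)\le\frac92(1+\xi^2)$. ∎

Define
$$
M_0(t)=E\phi_t(W),\qquad \Psi(t)=\sum_{j\ge1}|D(j)|\phi_t(j-1),\qquad \psi=\sup_{t\in I}\omega(t)\Psi(t)<\infty .
$$

**Lemma 7.** In both cases,
$$
\left|\frac{P(W\in\mathcal A)}{\pi}-1\right|\le5\kappa\psi,\qquad\text{and}\qquad 
\omega M_0\le1+\tfrac12\kappa\psi\ \text{ on } I .
$$

*Proof.* Note that $\int_I|t-1|\,dt\le\kappa/2$. The first claim follows from (3) with $g=f$ and Lemma 6.

Next, (3) with $g(w)=\phi_t(w-1)$ gives
$$
\big|E[W\phi_t(W-1)]-\lambda M_0(t)\big|\le|t-1|\Psi(t).\tag{5}
$$
In the right case $M_0'(t)\le E[W\phi_t(W-1)]$, so $(\omega M_0)'\le(t-1)\psi$. In the left case $M_0'(t)=E[W\phi_t(W-1)]$, so $|(\omega M_0)'|\le(1-t)\psi$. Integrate from $t=1$, where $\omega M_0=1$. ∎

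In the right case define also
$$
M_1(t)=\lambda^{-1}E[W\phi_t(W-1)],\qquad M_2(t)=\lambda^{-2}E[W(W-1)\phi_t(W-2)] .
$$

**Proposition 8.** In the right case, let $\beta,\rho\ge0$ satisfy $\beta\kappa\le1/10$ and
$$
\Psi\le\beta\max(M_0,M_1,M_2)+\rho\quad\text{on }[1,r].
$$
Then $\mathcal E_k\le10\beta\kappa+10r^2\rho$.

*Proof.* By (5), $M_1\le M_0+(k-\lambda)\Psi/\lambda^2$. For $g(w)=(w-1)\phi_t(w-2)$,
$$
0\le\Delta g(j)=\phi_t(j-1)+(j-1)\big(\phi_t(j-1)-\phi_t(j-2)\big)\le(1+k-\lambda)\phi_t(j-1).
$$
Indeed, the difference in brackets vanishes unless $j-1\le k$, and $k(1-1/t)\le k-\lambda$. So (3) gives $M_2\le M_1+(1+k-\lambda)\Psi/\lambda^2$.

By (4), $1+2(k-\lambda)\le3k\le4\lambda^2\kappa$. With Lemma 7, this gives $\omega M_l\le1+5\kappa\psi$ for $l=0,1,2$. Since $\omega\le1$ on $[1,r]$, the hypothesis yields
$$
\psi\le\beta(1+5\kappa\psi)+\rho\le\beta+\rho+\psi/2 .
$$
Thus $\psi\le2(\beta+\rho)$. Apply Lemma 7 and use $\kappa\le r+(r-1)^2\le r^2$. ∎

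## 3. Proofs of the upper bounds

For $A\subset J$, let $V_A$ be the sum of the $X_l$ with $l\notin\bigcup_{i\in A}B_i$. Abbreviate $V_i=V_{\{i\}}$ and $V_{ij}=V_{\{i,j\}}$.

Under (L1), $E[X_i;V_i\ge w]=p_iP(V_i\ge w)$. Therefore
$$
D(w)=\sum_iE[X_i;\,V_i<w\le W-1]-\sum_ip_iP(V_i<w\le W).\tag{6}
$$
Put $Q=\sum_ip_i(W-V_i)=\sum_jq_jX_j$, and note that $T=\sum_iX_i(W-1-V_i)$. In the right case $\phi_t$ is nondecreasing, so (6) gives
$$
\Psi(t)\le E[T\phi_t(W-2)]+E[Q\phi_t(W-1)].\tag{7}
$$
In that case we also use, without further comment, that $E\phi_t(V_A)\le M_0(t)$ and that $\phi_t(v+a)\le r^{\min(a,k)}\phi_t(v)$ for $v,a\ge0$.

### Proof of Theorem 1

Since $Q\le qW$, the second term of (7) is at most $q\lambda M_1$. For the first term, $T=0$ when $W\le1$, and $w^2\le2w(w-1)$ for $w\ge2$. So (1) gives
$$
E[T\phi_t(W-2)]\le2\delta\lambda^2M_2+r^kE[T;W>\theta].
$$
Proposition 8 with $\beta=q\lambda+2\delta\lambda^2$ proves the first assertion.

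Now suppose $|B_i|\le m$. For $z\ge1$,
$$
E[Wz^W]\le z^m\sum_iE[X_iz^{V_i}]\le\lambda z^mEz^W .
$$
Integrating this differential inequality gives $Ez^W\le e^{\lambda z^m/m}$. Take $z^m=\theta/\lambda$ and $u=\theta/m\ge12k$. As $T\le mW$,
$$
E[T;W>\theta]\le mz^{-\theta}E[Wz^W]\le m\theta\Big(\frac{e\lambda}\theta\Big)^u=m^2u\Big(\frac{ek}{mu}\Big)^ur^{-u}.
$$
Hence $r^{k+2}E[T;W>\theta]\le u(e/12)^u\le e^{-u}$, using $u\le e^{u/e}$. ∎

### Proof of Theorem 2(a)

We have $W\le V_j+m$, and $W\le V_{ij}+2m$ for $j\in B_i$. By (7) and (L2),
$$
\Psi\le(b_2r^{2m-2}+b_1r^{m-1})M_0\le br^{2m-2}M_0 .
$$
Apply Proposition 8. ∎

### Proof of Theorem 2(b)

Put $\varepsilon=b\kappa r^{s-2}$ and $\chi=s/2$. If $r\le1+1/m$, then $r^{2m-2}\le e\,r^{s-2}$, and part (a) gives $\mathcal E_k\le10e\,\varepsilon\le30\varepsilon$.

Assume $r>1+1/m$. Then $br^s\le\varepsilon r^2/(r-1)^2\le4m^2\varepsilon$, so
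$$
z:=m^6(br^s)^{1/2}\le\frac1{4m^8}.\tag{8}
$$
We have $T=\sum_CT_C$, summed over clusters $C$. Also $W\le|C|+V_A$ whenever $A$ is a subset of the cluster $C$.

*Step 1: small clusters.* Clusters with $|C|\le s$ contribute to $E[T\phi_t(W-2)]$ at most
$$
\sum_i\sum_{j\in B_i\setminus\{i\}}r^{s-2}E[X_iX_j\phi_t(V_{ij})]\le b_2r^{s-2}M_0 .
$$

*Step 2: a sparse subset of each large cluster.* Call a set *sparse* if it induces a graph of maximum degree at most 1. Call it *linked* if it is connected when vertices at distance at most 3 are joined. For each cluster $C$ with $|C|>s$, choose a largest sparse subset $A\subset C$.

We claim that $|C|\le\chi|A|$. Colour $C$ with $\chi$ colours so as to minimize the number of monochromatic edges. Each vertex has fewer than $2\chi$ neighbours, so some colour appears on at most one of them. By minimality, each colour class is sparse. This proves the claim. In particular, $|A|\ge3$ and $T_C\le m|C|\le m^2|A|$.

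By maximality, every vertex of $C\setminus A$ has a neighbour in $A$. Since $C$ is connected, $A$ is linked. Distinct clusters give distinct sets $A$. So large clusters contribute at most
$$
\sum_{\substack{A\text{ sparse and linked}\\|A|\ge3}}m^2|A|\,r^{\chi|A|-2}\,E[X_A\phi_t(V_A)].\tag{9}
$$

*Step 3: summation.* Let $y_i$ be the maximum of $p_i$ and the numbers $\sqrt{p_{ij}}$ with $j\in B_i\setminus\{i\}$. Then $\sum_iy_i^2\le b$.

A sparse set is a union of mutually nonadjacent vertices and edges. Removing these one at a time by (L2), and then using the arithmetic–geometric mean inequality, we get for $|A|=a$
$$
E[X_A\phi_t(V_A)]\le M_0\prod_{i\in A}y_i\le\frac{M_0}a\sum_{i\in A}y_i^a .
$$
A linked set of size $a$ containing $i$ is the range of a walk from $i$ of $2(a-1)$ steps around a spanning tree. Each step has at most $m^3$ choices, so there are at most $m^{6(a-1)}$ such sets. Since $\sum_iy_i^a\le b^{a/2}$, the sum (9) is at most
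$$
m^{-4}r^{-2}M_0\sum_{a\ge3}z^a\le2m^8z\,br^{s-2}M_0\le\tfrac12br^{s-2}M_0,
$$
by (8). Thus $E[T\phi_t(W-2)]\le(b_2+b/2)r^{s-2}M_0$.

*Step 4: the $Q$-term.* Clusters of size 1 contribute to $E[Q\phi_t(W-1)]$ at most $\sum_jq_jE[X_j\phi_t(V_j)]\le b_1M_0$. The other clusters contain at most $T$ vertices in total, so they contribute at most $qr\,E[T\phi_t(W-2)]$. By Cauchy–Schwarz, $q\le\sqrt{mb}$, whence $qr\le z\le1/4$.

Now (7) gives
$$
\Psi\le\Big(b_1+\tfrac54(b_2+b/2)r^{s-2}\Big)M_0\le2br^{s-2}M_0 .
$$
Proposition 8 yields $\mathcal E_k\le20\varepsilon$. ∎

### Proof of Theorem 2(c)

Let $0<t\le1$ and $W_S=\sum_{l\in S}X_l$. We show by induction on $|S|$ that
$$
Et^{W_{S\setminus B_i}}\le2Et^{W_S}\qquad\text{for all }i .
$$
Put $S'=S\setminus B_i$. If $S'=S$, there is nothing to prove. Otherwise (L1) and the induction hypothesis give, for every $j$,
$$
E[X_jt^{W_{S'}}]\le p_jEt^{W_{S'\setminus B_j}}\le2p_jEt^{W_{S'}} .
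$$
Taking expectations in $t^{W_S}\ge t^{W_{S'}}\big(1-\sum_{j\in B_i}X_j\big)$ completes the induction.

Applying this twice gives $Et^{V_{ij}}\le4M_0(t)$. By (6), the inequality $t^{V_i}\le t^{V_{ij}}$, and (L2),
$$
\Psi(t)\le\sum_i\sum_{j\in B_i\setminus\{i\}}E[X_iX_jt^{V_{ij}}]+\sum_i\sum_{j\in B_i}p_iE[X_jt^{V_{ij}}]\le4bM_0(t).
$$
Lemma 7 gives $\psi\le4b(1+\kappa\psi/2)\le4b+\psi/2$. So $\psi\le8b$, and the relative error is at most $40b\kappa$. ∎

### Proof of Theorem 4

If $S$ is a cluster, then $X_S=1$ and $W=|S|+V_S$. Hence
$$
T\phi_t(W-2)\le\sum_{S\in\mathcal S}T_S\,r^{\min(|S|-2,k)}X_S\,\phi_t(V_S)+r^kT\mathbf 1_\Omega .
$$
As $X_S$ and $V_S$ are independent, (7) gives $\Psi\le\Gamma M_0+q\lambda M_1+r^kE[T;\Omega]$. Apply Proposition 8. ∎

### Proof of Theorem 5

The hypothesis gives $EZ_+<\infty$, so $EW^2=\lambda EW^*<\infty$. By the definition of size bias,
$$
D(j)=\lambda\{P(W<j<W^*)-P(W^*\le j\le W)\}.
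$$
Therefore
$$
\Psi(t)\le\lambda E[Z_+\phi_t(W+Z-1)]+\lambda E[Z_-\phi_t(W-1)]\le\lambda\delta_1M_0+\lambda^2\delta_2M_1 .
$$
Apply Proposition 8. ∎

## 4. Optimality: proof of Theorem 3

**(a)** Here $s\ge4$. Put $a=\gamma k^{-s}$, with $k$ large, and define $s$ indicators as follows.

* With probability $a$, all equal 1.
* For each $i$, with probability $\sqrt a-a$, only $X_i$ equals 1.
* Otherwise all equal 0.

Then $p_i=\sqrt a$ and $p_{ij}=a$ for $i\ne j$, so these indicators are pairwise independent.

If $m$ is even, give them the complete graph. If $m$ is odd, give them the complete graph minus a perfect matching. In the second graph, two disjoint nonempty sets with no edge between them must both be singletons. So both graphs are dependency graphs, with $|B_i|=m$.

Add $N=k^{s+1}$ isolated vertices carrying independent indicators of mean $(1-s\sqrt a)/N$, and let $W'$ be their sum. Then
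$$
\lambda=1,\qquad r=k,\qquad \kappa\sim k^2,\qquad b=s(2m-1)a+O(1/N).
$$
This gives the first limit.

Since $k\sqrt a\to0$ and $k^2/N\to0$, the binomial formula gives $P(W'\ge k-j)\sim e^{-1}/(k-j)!$ for each fixed $j$. Also $P(Y\ge k)\sim e^{-1}/k!$. Hence
$$
\frac{P(W\ge k)}{P(Y\ge k)}=(1+o(1))\big(1+s(\sqrt a-a)k+ak^s\big)\to1+\gamma .
$$

**(b)** Split the indices into $n$ pairs, and let $B_i$ be the pair containing $i$. Let $H\sim\mathrm{Bernoulli}(p)$. Given $H$, the pairs are independent, with the following laws.

* If $H=1$, a pair equals $(1,1)$ with probability $p$, and $(0,0)$ otherwise.
* If $H=0$, it equals $(1,0)$ or $(0,1)$ with probability $p$ each, and $(0,0)$ otherwise.

Given $H$ and all the other pairs, $X_i$ is Bernoulli$(p)$. So (L1) holds. Within a pair $p_{ij}=p\cdot p$, so the family is pairwise independent.

Given $H=1$, $W$ is twice a $\mathrm{Bin}(n,p)$ variable, with mean $\lambda$ and variance $2(1-p)\lambda$. Let $x=\sqrt{5\log(1/p)}$, and let $\bar\Phi$ be the standard normal tail. The central limit theorem gives
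$$
\liminf_{n\to\infty}\frac{P(W\ge k)}{P(Y\ge k)}\ge\frac{p\,\bar\Phi\big(x/\sqrt{2(1-p)}\big)}{\bar\Phi(x)}=p^{-1/4+o(1)}\qquad(p\to0).\qquad ∎
$$

For $m\le2$, the exponent $s-2=0$ is also optimal. Take $W\sim\mathrm{Bin}(N,1/N)$, $B_i=\{i\}$ and $k\sim\sqrt N$. Then $b\kappa\to1$ and $r\to\infty$, while the ratio of the tails tends to $e^{-1/2}$.

## 5. Applications

### 5.1 The optimal range for 2-runs

Let $\zeta_1,\dots,\zeta_n$ be independent Bernoulli$(p)$ variables, with $n\ge3$ and indices taken modulo $n$. Let $X_i=\zeta_i\zeta_{i+1}$, so that $\lambda=np^2$. The bound in [3] is $C(p+p\xi^2+\xi^3/\sqrt n)$. For $\lambda=1$ it tends to zero when $k=o(n^{1/6})$.

**Corollary 9.** If $p(1+\xi^2)\le1/100$, then $\mathcal E_k\le50p(1+\xi^2)$. In particular, for $\lambda=1$ we have $\mathcal E_k\to0$ when $k=o(n^{1/4})$. This range is optimal: if $\lambda=1$ and $k\sim xn^{1/4}$ with $x>0$, then
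$$
\liminf_{n\to\infty}\frac{P(W\ge k)}{P(Y\ge k)}\ge e^{x^2}.
$$

*Proof.* Apply Theorem 4 to the $n$-cycle, with $\mathcal S$ the family of all connected sets of size at least 2. Then $\Omega$ is empty.

By (4), $1/(np)\le pr\le1/75$. In particular, $(pr)^{n-2}\le1/n\le p$. Counting the arcs and the whole cycle,
$$
\Gamma\le\sum_{l\ge2}2(l-1)np^{l+1}r^{l-2}+2np^nr^{n-2}\le\frac{2np^3}{(1-pr)^2}+2np^3 .
$$
As $q\lambda=3np^4$, we get $\varepsilon\le5p(1+\xi^2)$. This proves the upper bound.

For the lower bound, let $p=n^{-1/2}$ and fix $j\ge0$. Place $k-2j$ words $0110$ and $j$ words $01110$ on disjoint arcs. The number of placements is at least
$$
\frac{(n-9k)^{k-j}}{(k-2j)!\,j!}.
$$
For each placement, consider the event that these words occur and that there is no other 2-run. By Harris's inequality, its probability is at least $p^{2k-j}(1-p)^{2k}(1-p^2)^n$.

These events are disjoint over all $j$ and all placements, and each implies $W=k$. For fixed $j$, their total probability is at least
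$$
(1-o(1))\frac{e^{-1}}{k!}\,\frac{x^{2j}}{j!}.
$$
Divide by $P(Y\ge k)\sim e^{-1}/k!$ and sum over $j$ using Fatou's lemma. ∎

### 5.2 Triangles in sparse random graphs

Fix $d>0$. Let $W$ count the triangles in $G(n,p)$ with $p=d/n$, so that $\lambda\to d^3/6$. Put $\alpha=(9/2)^{1/3}$ and fix $\eta\in(0,1)$. Consider the range
$$
k^{1/3}\log k\le(1-\eta)\alpha\log n.\tag{10}
$$
In this range, Ganguly, Hiesmayr and Nam [6, Theorem 1.1] proved that $P(W\ge k)=\exp(-k\log k+O(k))$. They also showed that Poisson behaviour fails beyond the constant $\alpha$. Their estimate determines the probability up to a factor $e^{O(k)}$. We reduce this to $1+O(k^2/n)$.

**Corollary 10.** Uniformly over integers $k\ge\lambda$ satisfying (10),
$$
P(W\ge k)=\big(1+O_{d,\eta}(k^2/n)\big)\,P(Y\ge k).
$$

*Proof.* Take $n$ large. Below, $L$ denotes a power of $\log n$, whose fixed exponent may change from line to line. By (10), $k^{1/3}=o(\log n)$, and so
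$$
r\le L,\qquad k^{1/3}\log r\le(1-\eta/2)\alpha\log n,\qquad r^{k+2}=e^{O(\log^3n)}.\tag{11}
$$
Join two triangles of $K_n$ when they share an edge. This is a dependency graph, and $q\lambda=O(n^{-2})$.

*Counting unions of triangles.* Let $S$ be a connected set of triangles whose union $H$ has $v$ vertices and $\ell$ edges. Put $x=\ell-v+1$. Order $S$ so that each triangle after the first shares an edge with an earlier one. Each adds at most one vertex, and a new vertex brings two new edges. So $\ell\ge2v-3$, which gives $v\le x+2$ and $\ell\le3x$.

Let $v_0=\lceil\log^4n\rceil$. The graph $K_n$ has at most $n^vv^{2\ell}$ subgraphs with $v$ vertices and $\ell$ edges. Summing over the unions $H$ with $v\le v_0$ and a given $x$, we obtain
$$
\sum_HP\big(H\subset G(n,p)\big)\le n(L/n)^x.\tag{12}
$$

Let $\mathcal S$ consist of the connected sets $S$ with $|S|\ge2$ and $v\le v_0$ that contain every triangle of their union. Such a set is determined by its union.

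*The remainder term.* Every cluster contains every triangle of its union. So on $\Omega$ some cluster has more than $v_0$ vertices. It contains a connected set of triangles with exactly $v_0$ vertices, for which $x\ge v_0-2$. By (12), $P(\Omega)\le e^{-\log^4n}$. Since $T\le n^6$, (11) gives $r^{k+2}E[T;\Omega]=O(n^{-2})$.

*Bounding $\Gamma$.* As in [6], we control the number of triangles by the excess of edges over vertices. Fix a rooted spanning tree of $H$; it omits $x$ edges. By the Kruskal–Katona bound, a graph with $x$ edges has at most $\frac{\sqrt2}3x^{3/2}=(x/\alpha)^{3/2}$ triangles.

A triangle that uses a tree edge consists of a vertex $u$, its parent, and a neighbour $w$ of $u$. It is determined by the ordered edge $(u,w)$, so there are at most $2\ell\le6x$ such triangles. Using $\min(y,k)\le y^{2/3}k^{1/3}$, we obtain
$$
\min(|S|,k)\le xk^{1/3}/\alpha+6x .
$$
By (11), $r^{\min(|S|,k)}\le L^xn^{(1-\eta/2)x}$. Also $T_S\le v_0^6$. We split $\Gamma$ according to $x$.

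* By (12), each $x\ge12/\eta$ contributes at most $nL^xn^{-\eta x/2}\le n^{1-\eta x/4}$. These terms sum to $O(n^{-2})$.
* For $3\le x<12/\eta$, the size $|S|$ is bounded. By (12), these terms total at most $Ln^{-2}$.
* For $x\le2$, the set $S$ consists of two triangles sharing an edge. These terms total $O(n^4p^5)=O(1/n)$.

Thus $\Gamma=O(1/n)$. Since $\kappa\le r^2=O(k^2)$, Theorem 4 completes the proof. ∎
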